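\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\cal A}}
\newcommand{\Co}{{\cal C}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\om}{\omega}
\newcommand{\proof}{\noindent{\bf Proof.~}}
\newcommand{\qed}{~~\mbox{$\Box$}\medskip}

\title{Cohomology ring of subspace complement\\ via acyclic carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We give a short proof of Yuzvinsky's formula for the cup product on the
complement of a complex subspace arrangement. Fix a complex vector space $V$ of
finite dimension and a finite family $\A$ of proper linear subspaces, none
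containing another. Write $C(\A)$ for the complement of their union. The
intersections of members of $\A$ form a lattice $X$ under reverse inclusion,
with least element $0=V$ and join $A\vee B=A\cap B$. The complex codimension of
$A\in X$ is denoted by $\cd A$. Coefficients are taken in an arbitrary
commutative ring $R$.

For hyperplanes, the ring $H^*(C(\A))$ was found by Arnold, Brieskorn, Orlik
and Solomon \cite{Ar,Br,OS}. For arbitrary subspaces, Goresky and MacPherson
\cite{GMP} expressed its additive structure through the reduced homology
$\tilde H_*(0,A)$ of the flag complexes of the open intervals $(0,A)$; see also
\cite{ZZ}. (The empty complex has $\tilde H_{-1}=R$.) De Concini and Procesi
\cite{DCP} showed that $X$ and $\cd$ determine the rational cohomology ring.
Yuzvinsky \cite{Yu} extracted from their model an explicit formula for the
product and conjectured that it holds over $\mathbb Z$.

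The formula involves the pairs $A,B>0$ such that
$$\cd(A\vee B)=\cd A+\cd B,\eqno(*)$$
that is, $A+B=V$. For such a pair let $X_{A,B}$ be the poset of all $A'\vee B'$
with $A'\le A$ and $B'\le B$, other than $0$ and $A\vee B$. Its flag complex is
homeomorphic to the suspended join of the flag complexes of $(0,A)$ and
$(0,B)$. Joining two cycles and suspending gives the K\"unneth map
$$\phi_{A,B}:\tilde H_r(0,A)\otimes\tilde H_s(0,B)\to
\tilde H_{r+s+2}(X_{A,B}),$$
which is written out in Section 5.

\medskip
\noindent{\bf Theorem}. {\it There are isomorphisms
$$\tilde H^n(C(\A))\cong\bigoplus_{A>0}\tilde H_{2\cd A-n-2}(0,A)$$
with the following property. If $(*)$ holds, the cup product on the summands
indexed by $A$ and $B$ is $\phi_{A,B}$ followed by the map induced by
$X_{A,B}\subseteq(0,A\vee B)$. If $(*)$ fails, this product is zero.}

\medskip
The case $R=\mathbb Q$ is the main theorem of \cite{Yu} (Theorem 6.5), and the
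case $R=\mathbb Z$ is Conjecture 6.6 there. The conjecture was proved by
Deligne, Goresky and MacPherson \cite{DGM} by means of sheaf theory, and by
de Longueville and Schultz \cite{LS}, whose proof is the most elementary one we
know. They pass to homology by Alexander duality, build cycles from systems of
generic points, intersect the cycles using separate choices of points for the
two cases of the theorem, and show that the choices do not matter. Closest to
our setting are the multiplicative double complexes of
\cite{Sch,CLW,Za}, made of cochains with supports in the members of an
arrangement. Their spectral sequences compute an associated graded ring. To
recover the ring itself, Schultz \cite{Sch} adds geometric arguments and
Zakharov \cite{Za} uses mixed Hodge theory.

Our method is to count degrees. The set $U_A=V\setminus A$ is a homotopy sphere
of dimension $2\cd A-1$. To every flag $A_1<\cdots<A_p$ we attach a cochain of
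degree $2\cd A_p-p$, defined not just on $C(\A)$ but on the whole of $U_{A_1}$.
The product formula for two flags can then be tested on
$U_{A_1}\cap U_{B_1}$, the complement of only two subspaces. This space has no
cohomology in the relevant degree, unless both flags have one element and $(*)$
holds. In that one case the formula says that Thom classes multiply.

The topological input is thus the Mayer--Vietoris sequence and the cohomology
of $({\mathbb C}^a,{\mathbb C}^a\setminus0)$. We need no duality, general
position, sheaves, spectral sequences or Hodge theory, and the additive formula
is proved along the way.

Several ingredients are borrowed. The complex of flags with its shuffle product
is the algebra $CM$ of \cite{Yu}; the fact that it is a rational homotopy model
is neither used nor reproved here. Our inductions follow the classical method
of acyclic carriers and models (cf.\ \cite{EM}). Mayer--Vietoris arguments for
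the additive formula go back to \cite{JOS}; see also \cite{Hu}. That real
codimension grows by at least two at each step of a flag is also essential in
\cite{DGM,LS}. What is new, to our knowledge, is the reduction of the product
formula to two subspaces in Section 4.

Section 2 recalls the complex of flags. In Section 3 we map it to singular
cochains and show that the map is a quasi-isomorphism. In Section 4 we show
that the map preserves products up to homotopy. Section 5 rewrites the shuffle
product in terms of $\phi_{A,B}$.

\section{Complex of flags}

In this section, we set up the combinatorial side of the theorem, following
\cite{Yu}.

A {\it flag} is a chain $S=(A_1<\cdots<A_p)$ in $X\setminus\{0\}$, where
$p\ge0$. We put $A_0=0$ and write $S_i$ for $S$ with $A_i$ omitted. Let $D$ be
the free $R$-module on all flags, with
$$\deg S=2\cd A_p-p,\qquad dS=\sum_{i=1}^{p-1}(-1)^iS_i .$$
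Since $d$ never removes the last element,
$D=R\emptyset\oplus\bigoplus_{A>0}D_A$, where $D_A$ is spanned by the flags
ending with $A$. Dropping $A$ identifies $D_A$ with the augmented chain complex
of $(0,A)$, up to the sign of the differential. Hence
\begin{equation}\label{local}
H^n(D_A)=\tilde H_{2\cd A-n-2}(0,A).
\end{equation}
For a nonempty flag we have $\cd A_p\ge\cd A_1+p-1$. This gives the estimate on
which the proof rests:
\begin{equation}\label{degree}
\deg S\ge(2\cd A_1-1)+(p-1).
\end{equation}

Let $T=(B_1<\cdots<B_q)$ be another flag. If $(*)$ fails for $A_p,B_q$, put
$ST=0$. Otherwise $A_i+B_j\supseteq A_p+B_q=V$, so
$\cd(A_i\vee B_j)=\cd A_i+\cd B_j$ for all $i,j\ge0$. View a $(p,q)$-shuffle as
a path $\pi$ from $(0,0)$ to $(p,q)$ with unit steps to the right and up. Then
$\sign\pi=(-1)^k$, where $k$ counts the pairs formed by a vertical step and a
later horizontal step. The elements $A_i\vee B_j$, for $(i,j)\ne(0,0)$ on
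$\pi$, form a flag $F_\pi$ of degree $\deg S+\deg T$. Put
\begin{equation}\label{shuffle}
ST=\sum_\pi(\sign\pi)F_\pi .
\end{equation}
The empty flag is the unit of this product.

\begin{lemma}\label{leibniz}
$d(ST)=(dS)T+(-1)^pS(dT)$.
\end{lemma}

\proof
If $(*)$ fails for $A_p,B_q$, all the terms vanish. Otherwise a term of $d(ST)$
arises by removing an interior point $(i,j)$ from a path $\pi$, and has the
sign $(-1)^{i+j}\sign\pi$. If $\pi$ turns at this point, the term cancels
against that of the path going around the same unit square the other way.
If the point lies between two horizontal steps, merging them gives a path for
$(S_i,T)$ of sign $(-1)^j\sign\pi$. Every path for $(S_i,T)$ arises once, so
these terms sum to $(dS)T$. Merging two vertical steps gives a path for
$(S,T_j)$ of sign $(-1)^{p-i}\sign\pi$, and these terms sum to $(-1)^pS(dT)$.
\qed

\section{Cochains attached to flags}

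In this section, we construct a quasi-isomorphism from $D$ to the cochains of
$C(\A)$.

We write $(\Co^*(U),\delta)$ for the singular cochain algebra of $U$, and we
restrict cochains to smaller sets without changing notation. For open sets
$U,U'$ there is the Mayer--Vietoris exact sequence
\begin{equation}\label{MV}
0\to\Co^*(U+U')\to\Co^*(U)\oplus\Co^*(U')\to\Co^*(U\cap U')\to0,
\end{equation}
whose surjection is $(x,y)\mapsto x-y$. Its first term consists of the cochains
on the simplexes that lie in $U$ or in $U'$, and the restriction
$\Co^*(U\cup U')\to\Co^*(U+U')$ is a quasi-isomorphism
\cite[Section 3.1]{Ha}.

For $A>0$ put $U_A=V\setminus A$. Then $U_A\subseteq U_B$ for $A\le B$, and
$$U_A\simeq S^{2\cd A-1},\qquad U_A\cup U_B=U_{A\vee B}.$$
Fix a generator $t$ of $H^2({\mathbb C},{\mathbb C}\setminus0)$. If $A$ is
given by independent linear equations $f_1=\cdots=f_a=0$, then the Thom class
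$t_A=f_1^*t\cdots f_a^*t$ generates $H^{2a}(V,U_A)$. It does not depend on the
equations, because $GL_a({\mathbb C})$ is connected. Concatenating equations,
we get
\begin{equation}\label{thom}
t_At_B=t_{A\vee B}\quad\mbox{if $(*)$ holds.}
\end{equation}
Let $u_A$ be the generator of $H^{2a-1}(U_A)$ that the connecting isomorphism
of the pair $(V,U_A)$ sends to $t_A$.

For a flag $S$ with first element $A_1$ put $U_S=U_{A_1}$, and put
$U_\emptyset=V$. Notice that $U_{S_i}\supseteq U_S$.

\begin{lemma}\label{cochains}
There are cochains $\om(S)\in\Co^{\deg S}(U_S)$ such that $\om(\emptyset)=1$,
each $\om(A)$ is a cocycle representing $u_A$, and, with $\om$ extended
linearly,
$$\delta\om(S)=\om(dS)\quad\mbox{on }U_S.$$
\end{lemma}

\proof
Choose $\om(S)$ as prescribed for $p\le1$ and continue by induction on $p$.
For $p\ge2$ the cochain $\om(dS)$ is already defined on $U_S$, and
$\delta\om(dS)=\om(ddS)=0$. By (\ref{degree}) its degree exceeds
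$2\cd A_1-1$. Hence it is the coboundary of some cochain, which we take as
$\om(S)$.
\qed

\begin{proposition}\label{additive}
The chain map $\om:D\to\Co^*(C(\A))$ is a quasi-isomorphism.
\end{proposition}

\proof
Let $P\subseteq X\setminus\{0\}$ be an upper set, i.e., $B\ge A\in P$ implies
$B\in P$. Let $D(P)$ be the subcomplex spanned by the flags in $P$, including
$\emptyset$, and let $U(P)=V\setminus\bigcup_{A\in P}A$. We show by induction
on $|P|$ that $\om:D(P)\to\Co^*(U(P))$ is a quasi-isomorphism. The case
$P=\emptyset$ is clear, and the case $P=X\setminus\{0\}$ is the proposition.

Suppose that $P$ has a least element $B$, so that $U(P)=U_B$. For $A>B$, the
flags in $P$ ending with $A$ form the augmented chain complex of the cone
$[B,A)$, which is acyclic. Thus $H^*(D(P))$ has the basis $\emptyset,(B)$, and
$\om$ sends it to the basis $1,u_B$ of $H^*(U_B)$.

Otherwise choose a minimal $B\in P$. Then $P$ is the union of the smaller upper
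sets $P'=\{A\mid A\ge B\}$ and $P''=P\setminus\{B\}$. A flag lies in an upper
set as soon as its first element does. So we have an exact sequence
$$0\to D(P'\cap P'')\to D(P')\oplus D(P'')\to D(P)\to0,$$
with the diagonal and the difference as its maps. Clearly
$U(P)=U(P')\cap U(P'')$. Also $U(P'\cap P'')=U(P')\cup U(P'')$, since a point
lying in $A'\in P'$ and in $A''\in P''$ lies in $A'\vee A''\in P'\cap P''$.
Therefore $\om$ maps this sequence to the sequence (\ref{MV}) for $U(P')$ and
$U(P'')$, and the five lemma finishes the induction.
\qed

\section{Multiplicative structure}

In this section, we compare the cup product with the product (\ref{shuffle}).
We begin with two subspaces.

\begin{lemma}\label{two}
Let $A,B>0$, $C=A\vee B$ and $m=2\cd A+2\cd B-2$.

(i) $H^n(U_A\cap U_B)=0$ for $n>m$, and also for $n=m$ if $(*)$ fails.

(ii) If $(*)$ holds, then $\om(A)\om(B)$ and $\om(A<C)-\om(B<C)$ are
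cohomologous cocycles on $U_A\cap U_B$.
\end{lemma}

\proof
For $n\ge m$ we have $H^n(U_A)=H^n(U_B)=0$. So the connecting map of
(\ref{MV}),
$$\Delta:H^n(U_A\cap U_B)\to H^{n+1}(U_C),$$
is injective. Moreover $n+1\ge2\cd C-1$, with equality only if $n=m$ and $(*)$
holds. This proves (i).

For (ii) it suffices to show that $\Delta$ sends both classes to $-u_C$. The
cochain $\om(A<C)-\om(B<C)$ lifts in (\ref{MV}) to the pair
$(\om(A<C),\om(B<C))$, whose coboundary is $(-\om(C),-\om(C))$. So it is a
cocycle and its class goes to $-u_C$.

Now extend $\om(A)$ and $\om(B)$ to cochains $\alpha$ and $\beta$ on $V$. Then
$\delta\alpha$ vanishes on $U_A$ and represents $t_A$, while $\delta\beta$
vanishes on $U_B$ and represents $t_B$. The cocycle $\om(A)\om(B)$ lifts to
$(\alpha\beta,0)$. Since $\alpha$ has odd degree, the coboundary of this pair
is
$$(-\alpha\,\delta\beta,\,0)=(-\alpha\,\delta\beta,\,-\alpha\,\delta\beta).$$
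Thus $\Delta[\om(A)\om(B)]=-[\alpha\,\delta\beta]$. The connecting isomorphism
of $(V,U_C)$ sends $[\alpha\,\delta\beta]$ to
$[\delta\alpha\,\delta\beta]=t_At_B$, which is $t_C$ by (\ref{thom}). Hence
$[\alpha\,\delta\beta]=u_C$.
\qed

\begin{proposition}\label{product}
For all cocycles $x,y\in D$ we have $[\om(x)][\om(y)]=[\om(xy)]$ in
$H^*(C(\A))$.
\end{proposition}

\proof
Since $\om(\emptyset)=1$, only nonempty flags need to be considered. For
$S=(A_1<\cdots<A_p)$ and $T=(B_1<\cdots<B_q)$, every flag in $ST$ begins with
$A_1$ or $B_1$. Hence
$$e(S\otimes T)=\om(S)\om(T)-\om(ST)$$
is a cochain on $U_S\cap U_T=U_{A_1}\cap U_{B_1}$. Give $D\otimes D$ the usual
differential $d(S\otimes T)=dS\otimes T+(-1)^pS\otimes dT$. By Lemmas
\ref{leibniz} and \ref{cochains}, $\delta e(S\otimes T)=ed(S\otimes T)$ on this
set. By induction on $p+q$ we construct cochains $h(S\otimes T)$ on
$U_S\cap U_T$ such that
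\begin{equation}\label{homotopy}
\delta h(S\otimes T)=(e-hd)(S\otimes T).
\end{equation}

Omitting an element of $S$ or $T$ can only enlarge $U_S\cap U_T$, so the
right-hand side is already defined there. It is a cocycle, because the
inductive hypothesis gives
$$\delta(e-hd)=ed-(e-hd)d=0$$
on $S\otimes T$. We have to show that it is a coboundary. By (\ref{degree}) its
degree is at least
$$(2\cd A_1+2\cd B_1-2)+(p+q-2).$$
So Lemma \ref{two}(i) applies, unless $p=q=1$ and $(*)$ holds for $A_1,B_1$. In
that case $d(S\otimes T)=0$ and $ST=(A_1<C)-(B_1<C)$ with $C=A_1\vee B_1$, so
Lemma \ref{two}(ii) applies. This completes the construction of $h$.

Restrict (\ref{homotopy}) to $C(\A)$. For cocycles $x$ and $y$ it gives
$\om(x)\om(y)-\om(xy)=\delta h(x\otimes y)$.
\qed

\section{Algebra $H^*(D)$}

Propositions \ref{additive} and \ref{product} identify the ring $H^*(C(\A))$
with $H^*(D)$ under the shuffle product. In this section, we only restate that
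product in the language of the Introduction.

Let $A,B>0$ satisfy $(*)$. For $A'\le A$ and $B'\le B$ the modular law gives
$(A'\cap B')+A=A'$ and $(A'\cap B')+B=B'$. So $(A',B')\mapsto A'\vee B'$
identifies the poset $[0,A]\times[0,B]$, with its two extreme elements removed,
with $X_{A,B}$.

Let $L_A$ and $K_A$ be the flag complexes of $(0,A)$ and $(0,A]$, so that $K_A$
is the cone over $L_A$ with apex $A$. We recall a standard subdivision of the
join $K_A*K_B$ (cf.\ \cite{Qu,Wa}). For $A',B'>0$ place $A'\vee B'$ at the
midpoint of the edge from $A'$ to $B'$. Then the flags $F_\pi$ triangulate the
simplex $S*T$, with orientations $\sign\pi$. Indeed, they form the link of the
vertex $(0,0)$ in the shuffle triangulation of the product of a $p$-simplex and
a $q$-simplex \cite[Section 3.B]{Ha}. Thus the flag complex of
$X_{A,B}\cup\{A\vee B\}$ subdivides $K_A*K_B$, and the chain $ST$ is the
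subdivision of $S*T$. We identify chains with their subdivisions.

The flags avoiding $A\vee B$ subdivide $(K_A*L_B)\cup(L_A*K_B)$, which is the
suspension of $L_A*L_B$ with poles $A$ and $B$. This is the homeomorphism
mentioned in the Introduction. For reduced cycles $z$ in $L_A$ and $w$ in $L_B$
of dimensions $r$ and $s$, their suspended join, with the sign convention of
\cite[Lemma 6.3]{Yu}, is
\begin{equation}\label{phi}
\phi_{A,B}([z]\otimes[w])=(-1)^s[z*w*B-z*w*A].
\end{equation}
(In \cite{Yu} this formula is written on atomic complexes. The map on homology
is the same by the acyclic carrier theorem: in either version, a simplex of the
suspension goes to a chain in the cone formed by the elements of $X_{A,B}$ at
or below the least upper bound of its vertices.)

\begin{theorem}\label{main}
(i) The map $\om$ induces isomorphisms
$$\bigoplus_{A>0}\tilde H_{2\cd A-n-2}(0,A)\cong\tilde H^n(C(\A)).$$
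(ii) Under them the cup product is induced by the shuffle product of flags. On
the summands indexed by $A$ and $B$ it is zero if $(*)$ fails, and it is the
composition
$$\tilde H_r(0,A)\otimes\tilde H_s(0,B)\xrightarrow{\ \phi_{A,B}\ }
\tilde H_{r+s+2}(X_{A,B})\longrightarrow\tilde H_{r+s+2}(0,A\vee B)$$
if $(*)$ holds.
\end{theorem}

\proof
Part (i) is Proposition \ref{additive} together with (\ref{local}); the empty
flag accounts for the constants. The first assertion of (ii) is Proposition
\ref{product}, and it gives the vanishing when $(*)$ fails.

Let $(*)$ hold, and let $z,w$ be as above. They correspond to the cocycles
$z*A$ and $w*B$ of $D$. The shuffle product of these is
$$z*A*w*B=y*(A\vee B),$$
where $y$ is an $(r+s+2)$-cycle of $X_{A,B}$, and $y$ represents the product in
$\tilde H_{r+s+2}(0,A\vee B)$. Taking simplicial boundaries of both sides gives
$$(-1)^{r+1}(z*w*B-z*w*A)=(-1)^{r+s+3}y.$$
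So $y$ is the cycle in (\ref{phi}).
\qed

\begin{remark}
{\rm The isomorphisms of Theorem \ref{main} do not depend on the choices made
in Lemma \ref{cochains}. Given a second choice $\om'$, one solves
$\delta k(S)=(\om-\om'-kd)(S)$ on $U_S$ by induction on $p\ge1$. The right-hand
side is a cocycle. It is a coboundary for $p=1$ because $\om(A)$ and $\om'(A)$
both represent $u_A$, and for $p>1$ by (\ref{degree}).}
\end{remark}

\end{document}
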